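# Descent for gauge theories and interacting algebraic quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastopoulos and Benini proved that certain free algebraic quantum field theories are recovered by gluing their restrictions to an open cover. We prove that the *derived* gluing recovers every filtered quantization of the symmetric algebra on a homotopy cosheaf. This holds on any manifold and, given the time-slice axiom, on any globally hyperbolic spacetime. It applies to free BV gauge theories, for which Benini, Grant-Stuart and Schenkel raised the question. We also prove ordinary descent for filtered quantizations of cosheaves of commutative algebras, and for the non-perturbative interacting C\*-algebras of Buchholz and Fredenhagen.

## 1. Results

### 1.1 Setting

We treat two geometries together.

- **(T)** $M$ is a manifold and $\le$ is equality.
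- **(L)** $M$ is a globally hyperbolic spacetime and $\le$ is its causal order.

A set is *convex* if it contains $y$ whenever it contains $x$ and $z$ with $x\le y\le z$. A *region* is a nonempty convex open set. Two sets are *orthogonal*, $X\perp Y$, if no point of $X$ is comparable with a point of $Y$. In (T), regions are all nonempty open sets and orthogonal means disjoint.

In (L), an inclusion of regions $V\subseteq U$ is *Cauchy* if every inextendible timelike curve in $U$ meets $V$. Equivalently, $V$ contains a Cauchy surface of $U$. In (T), only identities are called Cauchy.

Fix a field $\Bbbk$ of characteristic zero. A *theory* is a functor $A$ from regions to unital algebras such that $A(V)$ and $A(V')$ commute in $A(U)$ for all orthogonal $V,V'\subseteq U$. We define *dg theories* (unbounded complexes, graded commutators) and *C\*-theories* in the same way.

A *sieve* in a poset is a downward closed subset, and ${\downarrow}q=\{p:p\le q\}$. A sieve $\mathcal S$ of regions *covers* $U$ if its union is $U$. Let $G_A(\mathcal S)$ be the universal algebra (or C\*-algebra) with compatible morphisms $A(V)\to G_A(\mathcal S)$, $V\in\mathcal S$, whose images commute for orthogonal regions. Note that $G_A({\downarrow}U)=A(U)$.

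Let $j^*$ denote restriction of theories to $\mathcal S$. Its left adjoint $j_!$ is the operadic left Kan extension [BSW1]. The assignment $W\mapsto G_A(\mathcal S\cap{\downarrow}W)$ is a theory, and its morphisms to a theory $A'$ are exactly the morphisms $j^*A\to j^*A'$. It is therefore $j_!j^*A$. If $\mathcal S$ is generated by an open cover in (T), these are also the morphisms of descent data. So $j_!j^*A$ is the theory $\mathbf{glue}(\mathbf{data}(A))$ of [AB]. An involution on $A$ passes to $G_A$, so we suppress involutions on algebraic theories.

For dg theories, $j_!\dashv j^*$ is a Quillen adjunction, with objectwise quasi-isomorphisms as weak equivalences [BSW2].

**Definition.** A theory has *descent* if $G_A(\mathcal S)\to A(U)$ is an isomorphism for every region $U$ and every sieve $\mathcal S$ covering $U$. A dg theory has *homotopy descent* if the derived counit
$$(\mathbb Lj_!\,j^*A)(U)\longrightarrow A(U)\tag{1}$$
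is a quasi-isomorphism for all such $U$ and $\mathcal S$.

### 1.2 Previously known results

- The main theorem of Anastopoulos and Benini [AB] gives descent in (T) for their *probe theories*. These are algebras of canonical commutation relations on bundle-valued $2\ell$-forms in dimension $4\ell+1$.
- Benini, Grant-Stuart and Schenkel [BGS] introduced the Lorentzian descent condition and verified it for free fields such as the Klein–Gordon field. They ask whether higher-categorical descent holds for free quantum gauge theories such as those of [BMS]. They also note that C\*-algebraic theories are not covered by their methods.
- Derived local-to-global results are known for toy models, for extension from all disks rather than from a chosen cover [BSW2], [BS, §4.4].

I know of no earlier proof of homotopy descent for arbitrary covers, or of descent for an interacting quantum field theory.

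### 1.3 New results

A functor $L$ from regions to complexes is a *homotopy cosheaf* if $\operatorname{hocolim}_{\mathcal S}L\to L(U)$ is a quasi-isomorphism whenever $\mathcal S$ covers $U$. A *filtration* of a theory is an exhaustive chain of subfunctors $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ of vector spaces (or complexes), with $1\in F_0$ and $F_pF_q\subseteq F_{p+q}$.

**Theorem A.** *Let $L$ be a homotopy cosheaf that sends Cauchy inclusions to quasi-isomorphisms. Let $A$ be a filtered dg theory such that $\operatorname{gr}A$ is quasi-isomorphic, as a dg theory, to $\operatorname{Sym}L$. Then $A$ has homotopy descent.*

*Conversely, if $L$ is any functor and $\operatorname{Sym}L$ has homotopy descent, then $L$ is a homotopy cosheaf.*

**Corollary A′.** *The following have homotopy descent:*

1. *in (T), the twisted enveloping algebras of local dg Lie algebras in any dimension, including current algebras, the Virasoro theory and all probe theories of [AB];*
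2. *in (L), all quantized free BV theories of [BMS], including the Klein–Gordon, abelian Chern–Simons and Maxwell theories.*

For a theory concentrated in degree zero, $H_0$ of the source of (1) is $G_A(\mathcal S)$. So item 1 contains the theorem of [AB] and adds the vanishing of all higher homology. Item 2 answers the question of [BGS] for the derived form of their descent condition. We do not construct the associated $\infty$-stack.

**Theorem B.** *Let $A$ be a filtered theory such that $C=\operatorname{gr}A$ is commutative. Suppose that $C(U)=\operatorname{colim}_{\mathcal S}C$ in commutative algebras whenever $\mathcal S$ covers $U$, and that $C$ sends Cauchy inclusions to surjections. Then $A$ has descent.*

**Theorem C.** *On every globally hyperbolic spacetime, the Buchholz–Fredenhagen theory of a scalar field with any polynomial potential has descent, both as a theory of $\ast$-algebras and as a C\*-theory.*

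The theory in Theorem C is defined in §7. The proofs use two model-independent criteria, each necessary and sufficient: Propositions 4.4 and 6.1.

## 2. Geometry

Let $J^+(X)$ and $J^-(X)$ be the sets of points above, respectively below, some point of $X$. Put $X^\perp=M\setminus(J^+(X)\cup J^-(X))$. The *hull* of $X$ is $J^+(X)\cap J^-(X)$. Fix a distance function inducing the topology of $M$.

The following facts are trivial in (T) and standard in (L), see [BEE].

- **(G1)** Regions form a basis closed under nonempty finite intersections. The relation $\le$ is closed. For compact $K$, the sets $J^\pm(K)$ are closed, and $K^\perp$ is open and convex.
- **(G2)** Hulls of open sets are open. Hulls of compact sets are compact.
- **(G3)** In (L), a timelike curve that is past- or future-inextendible in a region does not stay in a compact subset of that region.

We also need two further facts.

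- **(G4)** Finitely many pairwise orthogonal nonempty compact sets $K_i$, contained in regions $U_i$, lie in pairwise orthogonal regions $V_i\subseteq U_i$.

Indeed, since $\le$ is closed, the $K_i$ have pairwise orthogonal open neighbourhoods inside the $U_i$. Take their hulls.

- **(G5)** Continuous order-preserving functions $M\to\mathbb R$ separate points.

This is clear in (T). In (L), if $x\not\le y$, choose $p$ in the chronological past of $x$ with $p\not\le y$. The Lorentzian distance from $p$ is continuous and order-preserving, positive at $x$, and zero at $y$.

Now let $\mathcal S$ cover $U$. Let $\mathcal D$ be the set of finite sets $\mathbf V$ of pairwise orthogonal members of $\mathcal S$, including the empty set. Put $\mathbf V\le\mathbf V'$ if each member of $\mathbf V$ lies in a member of $\mathbf V'$. That member is then unique. The union $\bigcup\mathbf V$ is convex, because comparable points of it lie in the same member.

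Call a compact set $K$ *good* if $K\subseteq\bigcup\mathbf V$ for some $\mathbf V\in\mathcal D$. For good $K$ put
$$Y(K)=\{y\in U: K\cup\{y\}\text{ is good}\}.$$

**Lemma 2.1.** *$Y(K)$ is a region, and $Y(K)\subseteq U$ is Cauchy.*

*Proof.* $Y(K)$ is the union of the sets $\bigcup\mathbf V$ containing $K$. It is therefore open and contains the hull of $K$.

It also contains $U\cap K^\perp$. To see this, let $K\subseteq\bigcup\mathbf V$ and $y\in U\cap K^\perp$. The nonempty sets $K\cap V$, $V\in\mathbf V$, are compact. Apply (G4) to these sets and $\{y\}$, each of which lies in a member of $\mathcal S$. In (T) this already gives $Y(K)=U$.

Consider (L). Let $y_-\le y\le y_+$ with $y_\pm\in Y(K)$. If $y\in K^\perp$, then $y\in Y(K)$. If $k\le y$ for some $k\in K$, then any convex set containing $K\cup\{y_+\}$ contains $y$, so $y\in Y(K)$. The case $y\le k$ is symmetric. Thus $Y(K)$ is convex.

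Suppose an inextendible timelike curve $\gamma$ in $U$ misses $Y(K)$. It then misses both $K^\perp$ and the hull of $K$. So it is the disjoint union of its closed subsets $\gamma\cap J^\pm(K)$. By connectedness it lies in one of them, say $\gamma\subseteq J^+(K)$. The part of $\gamma$ before a point $p\in\gamma$ lies in the compact subset $J^+(K)\cap J^-(p)$ of $U$. This contradicts (G3). ∎

## 3. Sieves and homotopy colimits

Write $|X_\bullet|$ for the direct-sum total complex of a simplicial object in complexes. Totalization preserves levelwise quasi-isomorphisms. For a functor $L$ from a poset to complexes and a sieve $\mathcal R$, we use the model
$$L[\mathcal R]=\operatorname{hocolim}_{\mathcal R}L=\Big|\,[k]\mapsto\bigoplus_{p_0\le\dots\le p_k\in\mathcal R}L(p_0)\Big|.$$
The map $L[{\downarrow}q]\to L(q)$ is a quasi-isomorphism.

**Lemma 3.1.** *Let $(\mathcal R_q)_{q\in Q}$ be an order-preserving family of sieves with union $\mathcal R$. Suppose that $Q_p=\{q:p\in\mathcal R_q\}$ has contractible nerve for every $p\in\mathcal R$. Then $\operatorname{hocolim}_qL[\mathcal R_q]\to L[\mathcal R]$ is a quasi-isomorphism.*

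*Proof.* Over the summand indexed by $p_0\le\dots\le p_k$, the map is $L(p_0)$ tensored with the augmentation of the chain complex of the nerve of $Q_{p_k}$. ∎

Let $\Phi$ be either $L[-]$ or $G_A$. "Equivalence" means quasi-isomorphism in the first case and isomorphism in the second. Call $q$ *$\mathcal R$-exact* if $\Phi(\mathcal R\cap{\downarrow}q)\to\Phi({\downarrow}q)$ is an equivalence.

**Lemma 3.2.** *Let $\mathcal P,\mathcal R$ be sieves such that every member of $\mathcal P$ is $\mathcal R$-exact.*

1. *$\Phi(\mathcal R\cap\mathcal P)\to\Phi(\mathcal P)$ is an equivalence.*
2. *If $\mathcal P\subseteq{\downarrow}q$ and every $q'\le q$ is $\mathcal P$-exact, then $q$ is $\mathcal R$-exact.*

*Proof.* (1) For $L[-]$, apply Lemma 3.1 to the families $\mathcal R\cap{\downarrow}q$ and ${\downarrow}q$, indexed by $q\in\mathcal P$. In both cases $Q_p$ has least element $p$.

For $G_A$, take a compatible family of morphisms on $\mathcal R\cap\mathcal P$ whose images commute for orthogonal regions. It extends uniquely to $A(V)$ for each $V\in\mathcal P$. The extensions are compatible by uniqueness. They commute for orthogonal regions because $A(V)$ is generated by the images of the $A(W)$ with $W\in\mathcal R\cap{\downarrow}V$.

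(2) The maps $\Phi(\mathcal R\cap\mathcal P)\to\Phi(\mathcal P)\to\Phi({\downarrow}q)$ are equivalences. Every member of $\mathcal R\cap{\downarrow}q$ is $\mathcal P$-exact, so by (1) the map $\Phi(\mathcal R\cap\mathcal P)\to\Phi(\mathcal R\cap{\downarrow}q)$ is also an equivalence. Apply two-out-of-three. ∎

## 4. A criterion for homotopy descent

Fix a sieve $\mathcal S$ covering $U$.

### 4.1 Free resolutions

Let $X=(X_V)_{V\in\mathcal S}$ be a family of complexes. For $\Gamma\subseteq\mathcal S$, let $T_\Gamma$ be the tensor algebra on $\bigoplus_{V\in\Gamma}X_V$ modulo the graded commutators $[X_V,X_{V'}]$ for $V\perp V'$. Then $T_X(W):=T_{\mathcal S\cap{\downarrow}W}$ is the free dg theory on $X$. Its restriction $j^*T_X$ is the free theory on $\mathcal S$, and $j_!j^*T_X=T_X$. As a complex,
$$T_\Gamma\cong\bigoplus_{[V_1\cdots V_k]}X_{V_1}\otimes\dots\otimes X_{V_k}.\tag{2}$$
The sum runs over words in $\Gamma$ modulo swaps of adjacent orthogonal letters. No coinvariants occur, since equal letters never pass each other.

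We use the following standard description of (1). Let $P_\bullet\to j^*A$ be a simplicial resolution by free dg theories on $\mathcal S$, so that $|P_\bullet(V)|\to A(V)$ is a quasi-isomorphism for $V\in\mathcal S$. Then (1) is represented by
$$|(j_!P_\bullet)(U)|\longrightarrow A(U).\tag{3}$$
Indeed, free theories are cofibrant over a field, $\mathbb Lj_!$ preserves homotopy colimits, and homotopy colimits of simplicial operad algebras are computed on underlying complexes [PS].

One such resolution is the cotriple resolution of the free–forgetful adjunction. It shows that $(\mathbb Lj_!j^*A)(W)$ depends only on $\mathcal S\cap{\downarrow}W$. Hence homotopy descent makes the whole derived counit a weak equivalence for every cover of $M$ by regions. It also gives the description of $H_0$ in §1.3, since $j_!$ preserves reflexive coequalizers.

**Lemma 4.1.** *If $A$ is filtered and $\operatorname{gr}A$ has homotopy descent, then so does $A$.*

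*Proof.* Use the cotriple resolution. By (2), $(j_!P_p)(U)$ is a direct sum of tensor products of complexes $A(V)$, over an index set independent of $A$. Give it the tensor product filtration. The simplicial operators and the augmentation are built from products, units and the maps $A(V)\to A(V')$. So (3) is a filtered map whose associated graded is (3) for $\operatorname{gr}A$. The filtrations are exhaustive and bounded below, so (3) is a quasi-isomorphism. ∎

### 4.2 The bar construction

Call a dg algebra *connected* if it has an additional weight grading $R=\Bbbk\oplus\bar R$ with $\bar R$ in positive weights. A *connected* dg theory takes values in such algebras and weight-preserving maps. Let $\operatorname{Bar}R=\bigoplus_{k\ge0}(\bar R[1])^{\otimes k}$ be the usual bar complex.

**Lemma 4.2.** *Let $R_\bullet\to R$ be an augmented simplicial connected dg algebra. Then $|R_\bullet|\to R$ is a quasi-isomorphism if and only if $|\operatorname{Bar}R_\bullet|\to\operatorname{Bar}R$ is one.*

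*Proof.* Suppose the first map is a quasi-isomorphism in weights below $w$. In weight $w$, the filtration of the bar complex by the number $k$ of factors is finite. The quotients with $k\ge2$ involve only lower weights. On them the second map is a quasi-isomorphism, by the Eilenberg–Zilber and Künneth theorems. On the quotient with $k=1$ it is a shift of the first map. So in weight $w$ either both maps are quasi-isomorphisms or neither is. Induct on $w$. ∎

For $\mathbf V\in\mathcal D$ put $A(\mathbf V)=\bigotimes_{V\in\mathbf V}A(V)$. Since orthogonal regions commute, multiplication makes this a functor from $\mathcal D$ to dg algebras over $A(U)$; compare [BPSW]. For connected $A$ we obtain a natural map
$$\beta_A:\ \operatorname{hocolim}_{\mathbf V\in\mathcal D}\operatorname{Bar}A(\mathbf V)\longrightarrow\operatorname{Bar}A(U).$$

**Lemma 4.3.** *If $X$ is concentrated in positive weights, then $\beta_{T_X}$ is a quasi-isomorphism.*

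*Proof.* For $\Gamma\subseteq\mathcal S$ put
$$\Lambda_\Gamma=\bigoplus_{\mathbf W\in\mathcal D,\ \mathbf W\subseteq\Gamma}X^{\mathbf W},\qquad X^{\mathbf W}=\bigotimes_{W\in\mathbf W}X_W[1].$$
Graded symmetrization gives an injection $\sigma:\Lambda_\Gamma\to\operatorname{Bar}T_\Gamma$, natural in $X$ and $\Gamma$. It is a chain map because the factors commute.

We claim that $\sigma$ is a quasi-isomorphism. This is the Koszul property of partially commutative algebras, due to Fröberg [Fr], and we recall a proof. By (2), both sides preserve quasi-isomorphisms in $X$. So we may assume that $X$ has zero differential.

Then $\sigma$ identifies $T_\Gamma\otimes\Lambda_\Gamma$ with a subcomplex of the bar resolution of the module $\Bbbk$. Writing $s$ for suspension, its differential is
$$r\otimes sx_1\cdots sx_k\longmapsto\sum_i\pm\, rx_i\otimes sx_1\cdots\widehat{sx_i}\cdots sx_k .$$
Choose homogeneous bases of the $X_V$. The complex splits according to the monomial $m=rx_1\cdots x_k$, a word in the basis elements modulo the allowed swaps.

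Let $m\ne1$, and let $E$ be the nonempty set of letters with which some word for $m$ ends. These letters belong to pairwise orthogonal regions. Any subset of $E$ can be moved to the end, leaving a unique monomial $r$. So the summand for $m$ has a basis indexed by the subsets of $E$, and the differential deletes one element with coefficient $\pm1$. Separating subsets according to whether they contain a fixed element of $E$ exhibits the summand as the cone of an isomorphism. It is therefore acyclic.

Thus $T_\Gamma\otimes\Lambda_\Gamma$ is also a free resolution of $\Bbbk$. Applying $\Bbbk\otimes_{T_\Gamma}-$ proves the claim.

Now $T_X(\mathbf V)=T_\Gamma$, where $\Gamma$ consists of the subregions of members of $\mathbf V$. Hence $\beta_{T_X}$ is quasi-isomorphic to the map
$$\operatorname{hocolim}_{\mathbf V\in\mathcal D}\bigoplus_{\mathbf W\le\mathbf V}X^{\mathbf W}\longrightarrow\bigoplus_{\mathbf W\in\mathcal D}X^{\mathbf W}.$$
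This is a quasi-isomorphism because each poset $\{\mathbf V:\mathbf V\ge\mathbf W\}$ has a least element. ∎

**Proposition 4.4.** *For a connected dg theory $A$, the map (1) is a quasi-isomorphism if and only if $\beta_A$ is one.*

*Proof.* On connected theories over $\mathcal S$, the functor taking the positive-weight part has left adjoint $X\mapsto j^*T_X$. Let $P_\bullet\to j^*A$ be the resulting cotriple resolution. Consider the commutative square
$$\begin{array}{ccc}
|\operatorname{hocolim}_{\mathcal D}\operatorname{Bar}P_\bullet(\mathbf V)|&\longrightarrow&|\operatorname{Bar}\,(j_!P_\bullet)(U)|\\
\downarrow&&\downarrow\\
\operatorname{hocolim}_{\mathcal D}\operatorname{Bar}A(\mathbf V)&\xrightarrow{\ \beta_A\ }&\operatorname{Bar}A(U).
\end{array}$$
The top map is a quasi-isomorphism by Lemma 4.3. Each map $|P_\bullet(\mathbf V)|\to A(\mathbf V)$ is one by Eilenberg–Zilber and Künneth, so the left map is one by Lemma 4.2. By Lemma 4.2 again, the right map is a quasi-isomorphism exactly when (3) is. ∎

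## 5. Proof of Theorem A

Keep $U$ and $\mathcal S$ fixed. An *$n$-box* is a tuple $B=(W_1,\dots,W_n)$ of subregions of $U$, identified with its product in $U^n$. Boxes are ordered by inclusion. Put $L_n(B)=\bigotimes_iL(W_i)$. The *support* of a sieve of boxes is the union of its members.

**Lemma 5.1.** *Let $L$ be a homotopy cosheaf. If $\mathcal R\subseteq\mathcal R'$ are sieves of $n$-boxes with the same support $O$, then $L_n[\mathcal R]\to L_n[\mathcal R']$ is a quasi-isomorphism.*

*Proof.* By Lemma 3.2(1), it suffices to show that every box $B=(W_1,\dots,W_n)\subseteq O$ is $\mathcal R$-exact.

Let $\mathcal P=\mathcal S_1\times\dots\times\mathcal S_n$, where $\mathcal S_i$ is a sieve covering $W_i$. Every box inside $B$ is $\mathcal P$-exact, by the cosheaf property, Eilenberg–Zilber and Künneth. By Lemma 3.2(2), it is enough to choose the $\mathcal S_i$ so that all members of $\mathcal P$ are $\mathcal R$-exact.

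First let $B$ have compact closure in $O$. Take for $\mathcal S_i$ the subregions of $W_i$ of diameter less than $\delta$. For small $\delta$, the Lebesgue number lemma gives $\mathcal P\subseteq\mathcal R$, and members of $\mathcal R$ are trivially $\mathcal R$-exact.

For general $B$, take for $\mathcal S_i$ the regions with compact closure in $W_i$, and use the first case. ∎

Comparing two sieves with their union, we see that whether $L_n[\mathcal R]\to L(U)^{\otimes n}$ is a quasi-isomorphism depends only on the support of $\mathcal R$.

Put $L(\mathbf V)=\bigoplus_{V\in\mathbf V}L(V)$.

**Proposition 5.2.** *If $L$ is a homotopy cosheaf that sends Cauchy inclusions to quasi-isomorphisms, then for every $n\ge0$ the map*
$$\operatorname{hocolim}_{\mathbf V\in\mathcal D}L(\mathbf V)^{\otimes n}\longrightarrow L(U)^{\otimes n}\tag{4}$$
*is a quasi-isomorphism.*

*Proof.* For $n=0$ this holds because $\mathcal D$ has a least element. Let $n\ge1$.

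*Step 1: passage to boxes.* This step holds for any functor $L$. The passage to $U^n$ follows the treatment of symmetric algebras in [CG].

Let $\mathcal R_{\mathbf V}$ be the sieve of boxes each of whose factors lies in a member of $\mathbf V$. It is a disjoint union, over the maps $\{1,\dots,n\}\to\mathbf V$, of posets with a greatest element. So the natural map $L_n[\mathcal R_{\mathbf V}]\to L(\mathbf V)^{\otimes n}$ is a quasi-isomorphism.

Let $\mathcal R_n=\bigcup_{\mathbf V}\mathcal R_{\mathbf V}$. For $B\in\mathcal R_n$, the poset $\{\mathbf V:B\in\mathcal R_{\mathbf V}\}$ is downward directed: the nonempty intersections of members of $\mathbf V$ and $\mathbf V'$ form a lower bound. Its nerve is therefore contractible. By Lemma 3.1, the map (4) is equivalent to
$$L_n[\mathcal R_n]\longrightarrow L(U)^{\otimes n}.\tag{5}$$
The support of $\mathcal R_n$ is $O_n=\{x\in U^n:\{x_1,\dots,x_n\}\text{ is good}\}$.

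*Step 2: induction on $n$.* Since $\mathcal R_1=\mathcal S$, the case $n=1$ is the cosheaf property. Let $n\ge2$.

Let $\mathcal P$ be the sieve of $(n-1)$-boxes $B$ for which $K_B=\overline{W_1}\cup\dots\cup\overline{W_{n-1}}$ is compact and good. Put
$$\mathcal Q=\{(B,W):B\in\mathcal P,\ W\subseteq Y(K_B)\}.$$
This is a sieve, because shrinking $K$ enlarges $Y(K)$. Points of $\bigcup\mathbf V$ have region neighbourhoods with compact closure in $\bigcup\mathbf V$. Hence $\mathcal P$ has support $O_{n-1}$ and $\mathcal Q$ has support $O_n$.

By Eilenberg–Zilber, $L_n[\mathcal Q]$ is computed by the bisimplicial object with summands $L_{n-1}(B_0)\otimes L(W_0)$, indexed by pairs of chains $B_0\le\dots\le B_k$ and $W_0\subseteq\dots\subseteq W_l$ with $(B_k,W_l)\in\mathcal Q$. Totalizing in $l$ first gives
$$[k]\longmapsto\bigoplus_{B_0\le\dots\le B_k\in\mathcal P}L_{n-1}(B_0)\otimes L[{\downarrow}Y(K_{B_k})].$$
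By Lemma 2.1, each map $L[{\downarrow}Y(K_{B_k})]\to L(U)$ is a quasi-isomorphism. Therefore
$$L_n[\mathcal Q]\simeq L_{n-1}[\mathcal P]\otimes L(U),$$
compatibly with the maps to $L(U)^{\otimes n}$. The right side maps quasi-isomorphically to $L(U)^{\otimes n}$, by induction and Lemma 5.1. Since $\mathcal Q$ and $\mathcal R_n$ have the same support, (5) is a quasi-isomorphism. ∎

**Proof of Theorem A.** Homotopy descent is invariant under quasi-isomorphism. By Lemma 4.1 we may therefore assume $A=\operatorname{Sym}L$, weighted by polynomial degree. Then $A(\mathbf V)=\operatorname{Sym}L(\mathbf V)$.

For any complex $E$, symmetrization gives the classical natural Koszul quasi-isomorphism $\operatorname{Sym}(E[1])\to\operatorname{Bar}\operatorname{Sym}E$. In characteristic zero, $\operatorname{Sym}^n(E[1])$ is a natural retract of $E^{\otimes n}[n]$. So the weight $n$ part of $\beta_A$ is equivalent to a retract of a shift of (4). Propositions 5.2 and 4.4 give homotopy descent.

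Conversely, by Step 1 above, the weight one part of $\beta_{\operatorname{Sym}L}$ is equivalent to a shift of $L[\mathcal S]\to L(U)$. Proposition 4.4 gives the converse. ∎

**Proof of Corollary A′.** Let $L(U)=\Gamma_c(U,E)$ for a graded vector bundle $E$, with differential given by a differential operator. For a sieve generated by finitely many regions $U_i$, Lemma 3.1 identifies $L[\mathcal S]$ with the finite alternating Čech complex. That complex resolves $L(\bigcup U_i)$, by a partition of unity. Every sieve is a directed union of such sieves, so $L$ is a homotopy cosheaf.

(1) Here $L$ has a dg Lie bracket given by a bidifferential operator, and a scalar 2-cocycle $\tau$ vanishing on sections with disjoint supports. The theory is
$$A(U)=T(L(U))\big/\big(xy-(-1)^{|x||y|}yx-[x,y]-\tau(x,y)\big).$$
By the Poincaré–Birkhoff–Witt theorem, the word-length filtration has $\operatorname{gr}A=\operatorname{Sym}L$. The probes of [AB] are examples with zero bracket and zero differential.

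(2) The theory of [BMS, §4.2] is $\operatorname{Sym}L$ with a Moyal–Weyl product, where $L$ is a shifted complex of compactly supported sections. Filtering by polynomial degree gives $\operatorname{gr}A=\operatorname{Sym}L$. By the classical time-slice theorem [BMS, §3.2], $L$ sends Cauchy inclusions to quasi-isomorphisms. ∎

## 6. Reduction to cuts, and proof of Theorem B

A *cut* of a region $U$ is a cover by the two convex open sets
$$U^+=U\cap\{u>a\},\qquad U^-=U\cap\{u<b\},$$
where $a<b$ and $u:M\to\mathbb R$ is continuous and order-preserving. Its sieve consists of the subregions of $U^+$ and of $U^-$. If one side is empty, the other is $U$ and descent is trivial.

**Proposition 6.1.** *A theory or C\*-theory has descent if and only if it takes directed unions of regions to colimits and has descent for every cut of every region.*

*Proof.* For a directed sieve, $G_A$ is the ordinary colimit. So the conditions are necessary.

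Assume them, and let $\mathcal S$ cover $U$. First let $W$ be a region with compact closure $K\subseteq U$. Choose $\delta>0$ such that every subset of $K$ of diameter at most $\delta$ lies in a member of $\mathcal S$.

For $x,y\in K$ at distance at least $\delta$, use (G5) to choose $u$ with $u(x)\neq u(y)$. Choose $a<b$ strictly between these two values. Neither side of this cut contains both points, and the same holds for nearby pairs. By compactness, finitely many cuts $H_1^\pm,\dots,H_N^\pm$ of $M$ separate all such pairs in this sense.

Every region contained in $W\cap H_1^{\epsilon_1}\cap\dots\cap H_N^{\epsilon_N}$ has diameter at most $\delta$, so it belongs to $\mathcal S$. We show by downward induction on $k$ that every region $V\subseteq W\cap H_1^{\epsilon_1}\cap\dots\cap H_k^{\epsilon_k}$ is $\mathcal S$-exact. For the inductive step, apply Lemma 3.2(2) with $\mathcal P$ the sieve of the cut $V\cap H_{k+1}^\pm$. The case $k=0$ shows that $W$ is $\mathcal S$-exact.

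Finally let $\mathcal P$ consist of all regions with compact closure in $U$. For each region $V\subseteq U$, the sieve $\mathcal P\cap{\downarrow}V$ covers $V$ and is directed by (G2). So $V$ is $\mathcal P$-exact. By Lemma 3.2(2), $U$ is $\mathcal S$-exact. ∎

**Proof of Theorem B.** We first show that $C$ has descent. It takes directed unions to colimits, since directed colimits of commutative algebras agree with those of algebras.

Let $\mathcal S$ be the sieve of a cut of $U$. If $G_C(\mathcal S)$ is commutative, it is the colimit in commutative algebras, which is $C(U)$. It is generated by the images of $C(U^+)$ and of the $C(V)$, for regions $V$ with compact closure $K\subseteq U^-$. So it suffices to show that $C(U^+)$ commutes with each such $C(V)$. We adapt the commutator splitting of [AB]. Put
$$Y=U^+\setminus\big(J^+(K)\cap\{u\ge b\}\big).$$
The removed set is closed and upward closed, so $Y$ is open and convex. In (T), $Y=U^+$.

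In (L), $Y\subseteq U^+$ is Cauchy. Indeed, suppose an inextendible timelike curve in $U^+$ misses $Y$. Its part before one of its points $p$ lies in $J^-(p)\cap J^+(K)\cap\{u\ge b\}$. This is a compact subset of $U^+$, contradicting (G3).

Since $J^-(K)\subseteq\{u<b\}$, we have $Y=(U^+\cap U^-)\cup(U^+\cap K^\perp)$. By the two hypotheses on $C$, the algebra $C(U^+)$ is generated by the images of $C(U^+\cap U^-)$ and $C(U^+\cap K^\perp)$, omitting empty sets. The first commutes with $C(V)$ because both map to the commutative algebra $C(U^-)$. The second commutes with $C(V)$ by orthogonality. By Proposition 6.1, $C$ has descent.

Now let $\mathcal S$ be any sieve covering $U$. Filter $G=G_A(\mathcal S)$ by letting $F_pG$ be spanned by products of local elements of total filtration degree at most $p$. The maps $C(V)\to\operatorname{gr}G$ are compatible, commute for orthogonal regions, and generate $\operatorname{gr}G$. We obtain
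$$G_C(\mathcal S)\twoheadrightarrow\operatorname{gr}G\longrightarrow\operatorname{gr}A(U)=C(U).$$
The composite is an isomorphism, so both maps are. Hence $G\to A(U)$ is an isomorphism. ∎

**Remarks.**

1. Homotopy descent is strictly stronger than descent. On the circle in (T), let $L(U)=H_0(U;\Bbbk)$. Then $\operatorname{Sym}L$ has descent by Theorem B. For a cover by two arcs, the Čech complex of $L$ has nonzero $H_1$, so homotopy descent fails by Theorem A.
2. The Cauchy hypotheses cannot be dropped in (L). Let $L$ be the sum of two one-dimensional skyscraper cosheaves at timelike separated points. If no patch contains both points, $\operatorname{Sym}L$ glues to the free associative algebra on two generators.

## 7. Interacting theories: proof of Theorem C

We work in (L). Fix a real polynomial $w$ and the Lagrangian $\frac12\nabla^\mu\phi\nabla_\mu\phi-w(\phi)$. Let $\mathcal F(U)=C_c^\infty(U,\mathbb R)[\phi]$. An element $f$ represents the local functional $\int f(x,\phi(x))\,\mathrm{vol}$, and $\operatorname{supp}f$ is the union of the supports of its coefficients. Write $f\succ h$ if $\operatorname{supp}f\cap J^-(\operatorname{supp}h)=\emptyset$.

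For $\psi\in C_c^\infty(U,\mathbb R)$ put
$$(\rho_\psi f)(\phi)=f(\phi+\psi)-(\phi+\tfrac12\psi)\Box\psi-w(\phi+\psi)+w(\phi).$$
This represents the shifted functional plus the variation of the action.

Let $A(U)$ be the universal complex $\ast$-algebra, or C\*-algebra, generated by unitaries $S(f)$, $f\in\mathcal F(U)$, subject to:

- **(S0)** $S(0)=1$, and $S(f+r)=e^{i\int r}S(f)$ for $r\in C_c^\infty(U,\mathbb R)$;
- **(S1)** $S(f+g+h)=S(f+g)S(g)^{-1}S(g+h)$ for all $g$, whenever $f\succ h$;
- **(S2)** $S(\rho_\psi f)=S(f)$.

This is the dynamical algebra of the spacetime $U$, with the polynomial interactions of [BF] and the relations in the form of [BDFR, §2.2]. Relation (S0) identifies polynomials that represent the same functional. Relation (S1) with $g=0$ shows that $A$ is a theory.

Each generator and relation involves only a compact set, so $A$ takes directed unions to colimits. By Proposition 6.1, it remains to treat a cut $U^\pm$ given by $u,a,b$, with sieve $\mathcal S$.

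In $G=G_A(\mathcal S)$ we have unitaries $S(f)$ for $f\in\mathcal F(U^+)\cup\mathcal F(U^-)$. They satisfy (S0)–(S2) within each side, and they commute when supported in orthogonal members of $\mathcal S$. We extend them to $\mathcal F(U)$.

**Step 1: the extension.** For $c\in(a,b)$, a *$c$-splitting* of $g\in\mathcal F(U)$ is a decomposition $g=g_++g_0+g_-$ in $\mathcal F(U)$ with
$$\operatorname{supp}g_+\subseteq\{u>c\},\qquad \operatorname{supp}g_0\subseteq U^+\cap U^-,\qquad\operatorname{supp}g_-\subseteq\{u<c\}.$$
Splittings exist by a partition of unity. Define
$$\tilde S(g)=S(g_++g_0)\,S(g_0)^{-1}\,S(g_0+g_-).\tag{6}$$

Take two $c$-splittings and put $k_\pm=g_\pm-g'_\pm$. These have disjoint supports and sum to $g_0'-g_0$. So both are supported in $U^+\cap U^-$. Moving $k_+$ from $g_+$ to $g_0$ leaves (6) unchanged, because (S1) in $U^-$ gives
$$S(g_0+k_+)^{-1}S(k_++g_0+g_-)=S(g_0)^{-1}S(g_0+g_-).$$
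Moving $k_-$ from $g_-$ to $g_0$ likewise leaves it unchanged, by (S1) in $U^+$. Thus (6) is independent of the $c$-splitting.

Supports are compact, so a $c$-splitting is also a $c'$-splitting for $c'$ near $c$. Hence (6) is locally constant in $c$, and therefore independent of $c$.

If $g\in\mathcal F(U^\pm)$ we may take $g_\mp=0$. So $\tilde S$ extends $S$.

**Step 2: reformulation of (S1).** We use Bogoliubov's relative S-matrices
$$\mathrm{Ret}_g(h)=\tilde S(g)^{-1}\tilde S(g+h),\qquad \mathrm{Adv}_g(f)=\tilde S(f+g)\tilde S(g)^{-1}.$$
The identity (S1) for $\tilde S$ at $(f,g,h)$ is equivalent to each of
$$\mathrm{Ret}_{g+f}(h)=\mathrm{Ret}_g(h),\qquad \mathrm{Adv}_{g+h}(f)=\mathrm{Adv}_g(f).\tag{7}$$
Say that $(f,h)$ *factorizes* if this holds for all $g$. By (7), factorization is preserved under sums in $f$ and under sums in $h$. So we may decompose $f$ and $h$ by partitions of unity. We may also assume both are nonzero.

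**Step 3: if $f\succ h$, and $f\in\mathcal F(U^+)$ or $h\in\mathcal F(U^-)$, then $(f,h)$ factorizes.**

The two cases are exchanged by reversing time and the order of products. So let $f\in\mathcal F(U^+)$. Choose $m\in(a,b)$ with $u>m$ on $\operatorname{supp}f$. Decomposing $h$, we may assume that $u(\operatorname{supp}h)$ has diameter less than $m-a$. Then, for some $c\in(a,m)$, the support of $h$ lies in $\{u>c\}$ or in $\{u<c\}$. Take a $c$-splitting of $g$.

In the first case, both $f$ and $h$ can be added to $g_+$. This changes only the first factor of (6). The required identity is then (S1) in $U^+$ at $(f,\,g_++g_0,\,h)$.

In the second case, $f$ can be added to $g_+$ and $h$ to $g_-$. By (6),
$$\mathrm{Adv}_g(f)=S(f+g_++g_0)\,S(g_++g_0)^{-1}.$$
This does not depend on $g_-$, so (7) holds.

**Step 4: every pair $f\succ h$ factorizes.**

Choose $a<a'<c<b'<b$. By Steps 2 and 3 we may assume $\operatorname{supp}f\subseteq\{u<a'\}$ and $\operatorname{supp}h\subseteq\{u>b'\}$. Fix $g$, and let $Q$ be the union of the supports of $f$, $g$ and $h$. Define compact sets
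$$K_-=Q\cap J^+(\operatorname{supp}f)\cap\{u\le a'\},\qquad K_+=Q\cap J^-(\operatorname{supp}h)\cap\{u\ge b'\}.$$
They contain $\operatorname{supp}f$ and $\operatorname{supp}h$ respectively.

They are also orthogonal. For $p\in K_-$ and $q\in K_+$, the relation $q\le p$ contradicts monotonicity of $u$, and $p\le q$ contradicts $f\succ h$. By (G4), they lie in orthogonal regions $V_-\subseteq U\cap\{u<c\}$ and $V_+\subseteq U\cap\{u>c\}$.

The set $Q$ is covered by the four open sets
$$V_+,\qquad V_-,\qquad U^+\setminus J^-(\operatorname{supp}h),\qquad U^-\setminus J^+(\operatorname{supp}f).$$
To check this, let $x\in Q$ lie in neither of the last two. If $u(x)\le a$, then $x\in K_-$. If $u(x)\ge b$, then $x\in K_+$. Otherwise $x\in J^+(\operatorname{supp}f)\cap J^-(\operatorname{supp}h)$, which is empty.

Write $g=v_++v_-+k_1+k_2$ accordingly. By Step 3, both $(k_1,h)$ and $(f,k_2)$ factorize. So, for every background $g'$, adding $k_1$ does not change $\mathrm{Ret}_{g'}(h)$, and adding $k_2$ does not change $\mathrm{Adv}_{g'}(f)$. Using the two forms of (7) in turn, we reduce to $g=v_++v_-$.

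For $x_\pm\in\mathcal F(V_\pm)$, formula (6) gives $\tilde S(x_++x_-)=S(x_+)S(x_-)$. The two factors commute because $V_+\perp V_-$. Therefore
$$\tilde S(f+g)\,\tilde S(g)^{-1}\,\tilde S(g+h)=S(v_++h)\,S(v_-+f)=\tilde S(f+g+h).$$
This proves (S1) for $\tilde S$.

**Step 5: relations (S0) and (S2).** Both have the form $S(\rho g)=z\,S(g)$ with a scalar $z$. The map $\rho$ acts pointwise over $M$, and it is the identity outside the compact set $K=\operatorname{supp}r$ or $K=\operatorname{supp}\psi$.

Suppose first that $u(K)$ has diameter less than $b-a$. Then $K$ lies in $\{u>c\}$ or in $\{u<c\}$ for some $c\in(a,b)$. By symmetry assume the former. Choose a $c$-splitting of $g$ with $\operatorname{supp}g_0\cap K=\emptyset$. Then $(\rho g_+,g_0,g_-)$ is a $c$-splitting of $\rho g$, and $\rho g_++g_0=\rho(g_++g_0)$. The relation in $U^+$ and formula (6) give $\tilde S(\rho g)=z\,\tilde S(g)$.

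A general $r$ or $\psi$ is a finite sum of functions with such supports. This gives (S0) at once. For (S2), a direct computation shows
$$\rho_{\psi'}\rho_\psi g=\rho_{\psi+\psi'}g+\tfrac12(\psi\Box\psi'-\psi'\Box\psi).$$
The last term is independent of $\phi$ and has integral zero. So, by (S0), relation (S2) for $\psi$ and $\psi'$ implies (S2) for $\psi+\psi'$.

**Conclusion.** The unitaries $\tilde S(g)$ satisfy (S0)–(S2), so they define a morphism $A(U)\to G$. The composite $G\to A(U)\to G$ is the identity because $\tilde S$ extends $S$. The composite $A(U)\to G\to A(U)$ is the identity because $g_+\succ g_-$, so that the right side of (6) equals $S(g)$ in $A(U)$ by (S1). Thus $A$ has descent for every cut, and Proposition 6.1 proves Theorem C. ∎
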